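# Acceptable colorings without Ramsey theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmerl proved that a finite family of equivalence relations with no acceptable coloring contains a halfcube. He also determined exactly, and effectively, which semialgebraic families have acceptable colorings. We give short proofs of these results that use no partition theorem, no saturated model and no analytic cell decomposition. The main observation is that a single point of a large cube, found by counting, already yields a semialgebraic cube. The proof of the classification also works in every o-minimal expansion of the real field.

## 1. Introduction

We work in ZFC and identify $n$ with $\{0,\dots,n-1\}$. Fix $n\ge1$. A *hyperspace* is a set $A$ with equivalence relations $E_0,\dots,E_{n-1}$. We write $[a]_i$ for the $E_i$-class of $a$. A coloring $A\to n$ is *acceptable* if, for each $i$, every $E_i$-class has only finitely many points of color $i$. Subsets carry the induced relations, and an *embedding* is an isomorphism onto a subset. A hyperspace is *semialgebraic* if $A$ and the $E_i$ are definable, with parameters, in the real field.

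A *$d$-pattern* is a tuple $S=(S_i)_{i<n}$ of subsets of $d$. It is *proper* if every $S_i$ is nonempty. A pattern makes any set of $d$-tuples into a hyperspace:
$$x\,E_i\,y\iff x_j=y_j\text{ for all }j\notin S_i .$$
A product $X_0\times\dots\times X_{d-1}$ with these relations is an *$S$-cube*. The set of strictly increasing $d$-tuples of natural numbers is the *$S$-halfcube*. It contains a copy of every finite $S$-cube, as a product of consecutive blocks of integers.

A *$j$-line* in a product is obtained by fixing all coordinates except the $j$th. A *line* is a $j$-line for some $j$. An *immersion* of a cube into $A$ is a map $g$ that is injective on every line and satisfies $x\,E_i\,y\Rightarrow g(x)\,E_i\,g(y)$ for all $i$.

The *finite cube number* $\operatorname{fcn}(A)$ is the least $d\in\{1,\dots,n\}$ such that, for some proper $d$-pattern $S$, all finite $S$-cubes embed in $A$. It is $\infty$ if there is no such $d$.

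We prove the following three theorems of Schmerl [7].

**Theorem 1.** *If a hyperspace $A$ has no acceptable coloring, then it embeds the halfcube of a proper $d$-pattern, for some $d$ with $1\le d\le n$ and $\aleph_{d-1}\le|A|$.*

**Theorem 2.** *For semialgebraic $A$ and $d\ge1$, the following are equivalent.*

1. *For some proper $d$-pattern $S$, the $S$-cube $\mathbb R^d$ has a semialgebraic immersion into $A$.*
2. *For some proper $d$-pattern $S$, all finite $S$-cubes embed in $A$.*
3. *For some proper $d$-pattern $S$, the $S$-cube $\mathbb R^d$ embeds in $A$.*

**Theorem 3.** *A semialgebraic hyperspace with finite cube number $d$ has an acceptable coloring if and only if $d=\infty$ or $2^{\aleph_0}<\aleph_{d-1}$.*

Theorem 1 contains Theorems 4.2 and 4.5 of [7]. Theorems 2 and 3 are its Theorem 5.7 and Corollary 5.8. Section 4 derives its decidability results, and Section 5 explains two necessary corrections to its definitions. All references to [7] are to the February 2018 arXiv version.

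### Previous work

Kuratowski [2], extending work of Sierpiński, showed that an infinite cube $X^n$ with $S_i=\{i\}$ has an acceptable coloring exactly when $|X|<\aleph_{n-1}$. Simms [4] generalized this to other patterns. A *grid* is a hyperspace in which classes of differently indexed relations have finite intersection. Schmerl [5] proved Theorem 3 for grids. De la Vega [8] showed that every grid with no acceptable coloring embeds all finite cubes with $S_i=\{i\}$. For general hyperspaces, the proofs in [7] are the only ones I know.

### What is new

The new contributions are the proofs and the o-minimal extension.

**Theorem 2** is the hardest part of [7]. Following [6], Schmerl embeds a very large cube in a saturated real closed field and then makes the whole embedding homogeneous. This uses analytic cell decomposition, the finite polarized Ramsey theorem, analytic "determining functions", and three applications of the polarized canonical Erdős–Rado theorem. An analysis of the resulting canonical relations follows. (In the arXiv version that argument, Lemma 5.6, breaks off before its end.)

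We show that no homogeneity is needed. One suitable point of the cube suffices, and it is supplied by Kuratowski's counting lemma, which Theorem 3 requires anyway.

**For Theorem 1**, Schmerl first characterizes colorability by a recursive notion of "twistedness". He then builds an approximate halfcube and corrects it by $n$ applications of the canonical Ramsey theorem. The cardinal bound takes a second pass. We instead induct on the set of permitted colors while keeping all $n$ relations. The halfcube is then exact at every stage, and one induction gives both bounds on $d$.

Several ideas are retained. Copying finite configurations into elementary substructures comes from [7, 8]. The countable coloring, the use of supports and of algebraically independent sets, and the decision procedure come from [6, 7]. We prove everything we need from these papers.

## 2. Proof of Theorem 1

**Lemma 4.** *Let $M$ be an elementary substructure of a hyperspace $A$. Let $B\subseteq A\setminus M$ and $K\subseteq n$, and suppose that for every $b\in B$,*
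$$[b]_i\cap M\ne\varnothing\iff i\in K .$$
*If $B$ embeds the halfcube of a $d$-pattern $S$, where $d\geq 0$, then $M$ embeds the halfcube of the $(d+1)$-pattern*
$$S'_i=S_i\cup\{d\}\quad(i\in K),\qquad S'_i=S_i\quad(i\notin K).$$

*Proof.* Let $f$ be the given embedding, and let $P_r$ be the finite set of all $f(x)$ such that every entry of $x$ is less than $r$. Recursively choose embeddings $\pi_r:P_r\to M$, for $r<\omega$, such that for all $b\in P_r$:

- (a) $\pi_r(b)\,E_i\,b$ for $i\in K$;
- (b) if $y$ lies in the image of an earlier $\pi_s$, then $\pi_r(b)\neq y$, and $\pi_r(b)\notin[y]_i$ for $i\notin K$.

To see that this is possible, replace the right-hand $b$ in (a) by a member of $[b]_i\cap M$. The requirements on $\pi_r$ then form a single formula with parameters in $M$. The inclusion $P_r\to A$ satisfies this formula, so it has a solution in $M$.

For an increasing tuple $(x,r)$, put $g(x,r)=\pi_r(f(x))$. The map $g$ is injective by (b). For $i\in K$, (a) shows that $g(x,r)\,E_i\,g(y,s)$ exactly when $x\,E_i\,y$. For $i\notin K$, (b) shows that it holds exactly when $r=s$ and $x\,E_i\,y$. So $g$ embeds the $S'$-halfcube. ∎

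For $I\subseteq n$, call a hyperspace *$I$-colorable* if it has an acceptable coloring with all colors in $I$. Theorem 1 is the case $I=n$ of the next statement, in which $\aleph_{-1}$ means $1$.

**Proposition 5.** *If $A$ is not $I$-colorable, then $A$ embeds the halfcube of a $d$-pattern $S$ such that $d\le|I|$, $\aleph_{d-1}\le|A|$, and $S_i\neq\varnothing$ for all $i\in I$.*

*Proof.* Induct on $|I|$. If $I=\varnothing$, the hypothesis says that $A$ is nonempty, and a point is a halfcube with $d=0$.

Let $I\ne\varnothing$. Replace $A$ by a subset of least cardinality $\kappa$ that is not $I$-colorable. Then $\kappa$ is infinite.

*Case 1: $\kappa=\aleph_0$.* Assign distinct natural numbers to the pairs $(i,C)$, where $i\in I$ and $C$ is an $E_i$-class. Give $a$ the color $i\in I$ for which $(i,[a]_i)$ has the largest number. This coloring is not acceptable, so some $E_i$-class has infinitely many points of color $i$. On these points the tuple $([a]_l)_{l\in I}$ takes only finitely many values. Hence some infinite set $Y$ lies in a single $E_l$-class for every $l\in I$.

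For each $l\notin I$ in turn, shrink $Y$ to an infinite set that either lies in one $E_l$-class or meets each $E_l$-class at most once. Then $Y$ is a halfcube as required, with $d=1$.

*Case 2: $\kappa>\aleph_0$.* By Löwenheim–Skolem, $A$ is the union of a continuous increasing chain $(M_\alpha)_{\alpha<\kappa}$, where $M_0=\varnothing$ and the other $M_\alpha$ are elementary substructures of size less than $\kappa$. Split each layer $M_{\alpha+1}\setminus M_\alpha$ into the finitely many pieces
$$B_{\alpha,K}=\bigl\{a\in M_{\alpha+1}\setminus M_\alpha:\ \{i:[a]_i\cap M_\alpha\neq\varnothing\}=K\bigr\},\qquad K\subseteq n .$$

Suppose that every $B_{\alpha,K}$ is $(I\setminus K)$-colorable, and combine these colorings. The points of color $i$ in an $E_i$-class all lie in the first layer that meets the class. Each piece of that layer contains only finitely many of them. So $A$ is $I$-colorable, a contradiction.

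Thus some $B=B_{\alpha,K}$ is not $(I\setminus K)$-colorable. It is $I$-colorable, because $|B|<\kappa$. Hence $I\cap K\ne\varnothing$, and in particular $\alpha>0$. The induction hypothesis, applied to $B$ and $I\setminus K$, gives an $S$-halfcube in $B$ with
$$d\le|I|-1,\qquad \aleph_{d-1}\le|B|<\kappa,\qquad S_i\ne\varnothing\ \text{ for } i\in I\setminus K .$$
Lemma 4 gives an $S'$-halfcube in $M_\alpha$ of dimension $d+1$. Here $d+1\le|I|$, $\aleph_d\le\kappa$, and $S'_i\ne\varnothing$ for all $i\in I$. ∎

## 3. Proofs of Theorems 2 and 3

**Lemma 6** (Kuratowski [2]). *Let $d\ge1$ and $\aleph_0\le\lambda\le|X_0|<\dots<|X_{d-1}|$. Then $\prod_{j<d} X_j$ is not a union of sets $C_0,\dots,C_{d-1}$ such that each $C_j$ meets every $j$-line in fewer than $\lambda$ points.*

*Proof.* This is clear for $d=1$. For $d>1$ there are $|X_{d-2}|$ lines in the last direction, so $|C_{d-1}|\le|X_{d-2}|<|X_{d-1}|$. Some slice $x_{d-1}=c$ therefore misses $C_{d-1}$. Apply induction to that slice. ∎

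### Standard facts

Let $F$ be a countable real closed field, and let $R\supseteq F$ be real closed. In this section *definable* means definable with parameters from $F$. By Tarski's quantifier elimination, $R$ is an elementary extension of $F$. We use the same names for definable sets and maps in both fields.

**(A)** *A formula over $F$ that holds at a tuple $t\in R^m$ algebraically independent over $F$ holds on a nonempty open box in $F^m$.*

Indeed, the nonzero polynomials in a quantifier-free form of the formula do not vanish at $t$, so their signs are constant near $t$. The existence of a box transfers from $R$ to $F$.

**(B)** *For finite tuples $b,u$ in $R$, the tuple $b$ is algebraic over $F(u)$ if and only if $b=p(u)$ for a definable map $p$.*

The order distinguishes the roots of a polynomial, which gives one direction. Quantifier elimination gives the other.

**(C)** *For a definable equivalence relation $E_i$ there is a definable map $e_i$ with $a\,E_i\,b\iff e_i(a)=e_i(b)$.*

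This is definable choice [1, Chapter 6, §1]. We fix such maps $e_i$.

**(D)** *Fix a transcendence basis $T$ of $R$ over $F$. For each finite tuple $b$ there is a least set $\operatorname{supp}b\subseteq T$ such that $b$ is algebraic over $F(\operatorname{supp}b)$. This set is finite, and each $t\in\operatorname{supp}b$ is algebraic over $F(b,\operatorname{supp}b\setminus\{t\})$.*

To see this, take a minimal finite $U\subseteq T$ with $b$ algebraic over $F(U)$. By Steinitz exchange, each $t\in U$ is algebraic over $F(b,U\setminus\{t\})$. If $b$ is also algebraic over $F(U')$ with $U'\subseteq T$, the independence of $T$ then forces $t\in U'$.

### From finite cubes to a definable cube

**Proposition 7.** *Let $A$ be a hyperspace definable in $F$, and let $S$ be a $d$-pattern with $d\ge1$. Suppose that every finite $S$-cube has an immersion into $A$. Then there are a $d$-pattern $S'$, with $S'_i\supseteq S_i$ for all $i$, and a definable map $g:F^d\to A$ such that:*

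- *$g$ is injective on every line;*
- *$e_i\circ g$ is constant on every $j$-line if $j\in S'_i$, and injective on every $j$-line if $j\notin S'_i$.*

*In particular, $g$ is an immersion of the $S$-cube $F^d$.*

*Proof.* **Step 1: choose one point.** Let $X$ be the $S$-cube $\omega_1\times\dots\times\omega_d$. By compactness, there is an immersion $G$ of $X$ into $A$ as interpreted in some elementary extension $R$ of $F$. (Add a constant for each $G(x)$ to the elementary diagram of $F$. Any finitely many of the requirements concern a finite subcube.)

Fix a transcendence basis of $R$ over $F$. For $j<d$ and $x\in X$, put
$$s_j(x)=\bigcup_{i\,:\,j\in S_i}\operatorname{supp}e_i(G(x)),\qquad C_j=\{x\in X:\operatorname{supp}G(x)\subseteq s_j(x)\}.$$
Along a $j$-line, $G$ is injective and $s_j(x)$ is a fixed finite set $s$. Only countably many tuples are algebraic over $F(s)$. So $C_j$ meets every $j$-line in a countable set.

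By Lemma 6 with $\lambda=\aleph_1$, some $x$ lies in no $C_j$. Put $a=G(x)$, and list its support without repetition as $t=(t_0,\dots,t_{m-1})$. For each $j<d$ we can choose $k(j)<m$ such that
$$t_{k(j)}\notin\operatorname{supp}e_i(a)\quad\text{whenever }j\in S_i. \tag{$*$}$$

**Step 2: vary its support.** By (B), $a=f(t)$ for a definable map $f$. Let $h$ be any of the maps $f,\ e_0\circ f,\dots,e_{n-1}\circ f$. The support of $h(t)$ consists of entries of $t$. For $k<m$, write $t_{\ne k}$ for $t$ with $t_k$ deleted. By (B) and (D), there is a definable map $p=p_{h,k}$ with
$$
\begin{aligned}
h(t)&=p(t_{\ne k})&&\text{if }t_k\notin\operatorname{supp}h(t),\\
t_k&=p(h(t),t_{\ne k})&&\text{if }t_k\in\operatorname{supp}h(t).
\end{aligned}
$$
By (A), these finitely many equations and the condition $f(t)\in A$ remain true when $t$ is replaced by any point of some nonempty open box $V\subseteq F^m$.

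An equation of the first kind makes $h$ constant on every $k$-line of $V$. One of the second kind makes $h$ injective on every $k$-line of $V$. For $h=f$ the equation is always of the second kind. For $h=e_i\circ f$ and $k=k(j)$ with $j\in S_i$, it is of the first kind, by $(*)$.

Let $u_0,\dots,u_{m-1}$ be the standard basis of $F^m$. Choose $v\in V$, and choose $\varepsilon>0$ in $F$ so small that
$$w(z)=v+\varepsilon\sum_{j<d}\frac{z_j}{1+|z_j|}\,u_{k(j)}$$
lies in $V$ for all $z\in F^d$. The map $w$ sends each $j$-line injectively into a $k(j)$-line, whether or not the indices $k(j)$ are distinct. So $g=f\circ w$ has the two listed properties, with
$$S'_i=\{j<d:t_{k(j)}\notin\operatorname{supp}e_i(a)\}.$$
Changing the coordinates in $S_i$ one at a time shows that $g$ is an immersion. ∎

### Proof of Theorem 2

Clearly (3) implies (2). Each of (1) and (2) gives a proper $d$-pattern $S$ all of whose finite cubes have immersions into $A$. From this we derive both (1) and (3).

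Choose a countable real closed field $F\subseteq\mathbb R$ over which the hyperspace is defined. The existence of an immersion of a given finite cube is a first-order statement, so it transfers to $F$. Take $g$ and $S'$ from Proposition 7. The pattern $S'$ is proper, and the properties of $g$ transfer to $\mathbb R$. This proves (1).

For (3), split a transcendence basis of $\mathbb R$ over $F$ into disjoint sets $T_0,\dots,T_{d-1}$, each of size $2^{\aleph_0}$. If a definable map $h$ on $\mathbb R^d$ is injective on every $j$-line, then
$$h(x)=h(y)\ \Longrightarrow\ x_j=y_j\qquad\text{for }x,y\in T_0\times\dots\times T_{d-1}.$$
Indeed, $x_j$ is definable from $h(y)$ and $x_{\ne j}$, so it is algebraic over $F(y,x_{\ne j})$. By independence it is an entry of $y$ or of $x_{\ne j}$. By disjointness that entry is $y_j$.

Taking $h=g$ shows that $g$ is injective on $\prod_jT_j$. Taking $h=e_i\circ g$ shows that, on this product, $g(x)\,E_i\,g(y)$ implies $x_j=y_j$ for all $j\notin S'_i$. The converse holds because $e_i\circ g$ is constant on $j$-lines for $j\in S'_i$. So $g$ embeds the $S'$-cube $\prod_jT_j$, which is isomorphic to the $S'$-cube $\mathbb R^d$. ∎

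### Proof of Theorem 3

Suppose that $A$ has no acceptable coloring. Theorem 1 gives the halfcube of a proper $d'$-pattern in $A$, with $d'\le n$ and $\aleph_{d'-1}\le|A|\le2^{\aleph_0}$. This halfcube contains all finite cubes of its pattern. Hence $d\le d'<\infty$ and $\aleph_{d-1}\le2^{\aleph_0}$.

Conversely, suppose that $d<\infty$ and $\aleph_{d-1}\le2^{\aleph_0}$. By Theorem 2, $A$ embeds the $S$-cube $\omega_0\times\dots\times\omega_{d-1}$ for some proper $S$. An acceptable coloring of $A$ would induce an acceptable coloring $\chi$ of this cube. The sets
$$C_j=\{x:j\in S_{\chi(x)}\}$$
cover the cube, since $S$ is proper. A $j$-line lies in one $E_i$-class whenever $j\in S_i$, so it meets $C_j$ in a finite set. This contradicts Lemma 6 with $\lambda=\aleph_0$. ∎

## 4. Two consequences

The first is the decidability result of [7, Corollaries 5.9 and 5.10].

**Corollary 8.** *From parameter-free formulas defining a family $(A_c)_{c\in\mathbb R^\ell}$ of hyperspaces, one can compute formulas defining the sets $\{c:\operatorname{fcn}(A_c)=d\}$. Hence there is an algorithm, depending only on the value of $2^{\aleph_0}$, that produces a formula defining $\{c:A_c\text{ has an acceptable coloring}\}$.*

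*Proof.* Fix $d\in\{1,\dots,n\}$ and an effective list of all formulas. Consider two first-order conditions on $c$:

- $\theta_N(c)$: for some proper $d$-pattern $S$, the $S$-cube $N^d$ embeds in $A_c$.
- $\sigma_N(c)$: for some proper $d$-pattern $S$, one of the first $N$ formulas, with some parameters, defines an immersion into $A_c$ of the $S$-cube over the whole field.

As $N$ grows, $\theta_N$ becomes stronger and $\sigma_N$ weaker. If all $\theta_N(c)$ hold in a countable real closed field, then one of the finitely many patterns works for all $N$. By Proposition 7, some $\sigma_N(c)$ then holds.

By compactness and Löwenheim–Skolem, the theory of real closed fields therefore proves $\forall c\,(\theta_N(c)\to\sigma_N(c))$ for some $N$. Find such an $N$ by Tarski's decision procedure. Over $\mathbb R$, the formula $\theta_N(c)$ is then equivalent to the conditions of Theorem 2. Boolean combinations of these formulas, for $d=1,\dots,n$, define the required sets.

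By Theorem 3, colorability means $\operatorname{fcn}\ge k+2$ if $2^{\aleph_0}=\aleph_k$ with $k<\omega$, and it means $\operatorname{fcn}=\infty$ otherwise. ∎

In particular, taking $\ell=0$, the set of parameter-free definitions of hyperspaces with acceptable colorings is computable.

De la Vega [8] suggested that some form of o-minimality might be the right hypothesis for Schmerl's theorem on grids. Our proof gives the following.

**Corollary 9.** *Theorems 2 and 3 hold in every o-minimal expansion of the real field, with "definable" in place of "semialgebraic".*

*Proof.* Restrict to a finite language that defines the field, the hyperspace and any given immersion. Let $F$ be a countable elementary substructure, and use elementary extensions of $F$ in place of real closed extensions. Read "algebraic over $F(u)$" as "in the definable closure of $F\cup u$".

This closure has the exchange property [3] and is countable for finite $u$, so (D) and the cardinality counts are unchanged. Fact (B) holds by definition. Facts (A) and (C) follow from cell decomposition and definable choice [1, Chapters 3 and 6]. Section 3 now applies word for word. ∎

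## 5. Comparison with the wording of [7]

**Halfcubes.** Let $A$ have no acceptable coloring. Theorem 4.2 of [7] asserts that $A$ embeds the halfcube of a proper $n$-pattern, up to a permutation of the relations. Theorem 4.5 asserts that if $|A|<\aleph_{k-1}$, then $A$ embeds the halfcube of an $n$-pattern whose members all meet some set of size less than $k$.

To obtain both, take $d$ and $S$ from Theorem 1. Let $S^*_i=S_i\cup(n\setminus d)$ if $d-1\in S_i$, and let $S_i^*=S_i$ otherwise. By uniqueness of binary expansions,
$$(x_0,\dots,x_{n-1})\mapsto\bigl(x_0,\dots,x_{d-2},\ 2^{x_{d-1}}+\dots+2^{x_{n-1}}\bigr)$$
embeds the $S^*$-halfcube in the $S$-halfcube. Every $S_i^*$ meets $\{0,\dots,d-1\}$, and $\aleph_{d-1}\le|A|<\aleph_{k-1}$ gives $d<k$.

**Proper patterns.** Definition 4.7 and Theorem 5.7 of [7] omit the requirement that the $S_i$ be nonempty. It must be intended. Every infinite hyperspace has an infinite subset on which each $E_i$ is equality or has a single class. Without the requirement, its finite cube number would always be $1$, and Theorem 3 would fail. Our proof of Theorem 2 also works with "proper" deleted throughout.

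**Immersions.** Definition 5.1 of [7] also demands that $g(x)\,E_i\,g(y)$ imply $x\,E_i\,y$ whenever $g(x)\ne g(y)$. We require only the forward implication, as Schmerl does for hypergraphs in [6]. With the extra demand, Theorem 2 would be false.

For example, let $A=\mathbb R^2$, and let $E_0,E_1,E_2$ be equality of first coordinates, of second coordinates, and of their sums. The map $x\mapsto(x_1-x_2,\ x_2-x_0)$ is an immersion for $S_i=\{i\}$, so (2) and (3) hold with $d=3$.

Suppose a semialgebraic immersion $g:\mathbb R^3\to A$ for a proper pattern met the extra demand. Any two of the relations intersect in equality, so the $S_i$ are disjoint and hence singletons. We may assume $S_0=\{0\}$. The first component of $g$ is then a function $h(x_1,x_2)$. If $h(p)=h(q)$, choose $s,s'$ with $g(s,p)\ne g(s',q)$. The extra demand gives $p=q$. Thus $h$ is a semialgebraic injection $\mathbb R^2\to\mathbb R$, which is impossible by dimension.

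The immersion we construct does satisfy the reverse implication, for the pattern $S'$, on every line and on the product $\prod_jT_j$.
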